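\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newenvironment{thm}{\subsection{}\textbf{Theorem.}\em}{\par\smallskip}
\newenvironment{prop}{\subsection{}\textbf{Proposition.}\em}{\par\smallskip}
\newenvironment{pf}{\par\noindent\textbf{Proof.}}{\hfill$\Box$\par\medskip}

\newcommand\bbC{\mathbb C}
\newcommand\bbM{\mathbb M}
\newcommand\bbZ{\mathbb Z}
\newcommand\hilb{\mathcal H}
\newcommand\bofh{\mathcal B(\mathcal H)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Off-diagonal corners of prescribed ranks]{Normal operators with off-diagonal corners of prescribed ranks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcoux, Radjavi and Zhang proved that for any $1 \le j, k \le \lfloor n/2 \rfloor$, some normal $n \times n$ matrix has a pair of off-diagonal corners of ranks $j$ and $k$. We give a short proof by exhibiting one example which covers all $j$, $k$ and $n$. The matrix is built from two cyclic shifts, and both corners are weighted cyclic shifts, so their ranks are found by counting non-zero weights. The same calculation with bilateral shifts gives a normal operator with one corner a quasiaffinity and the other of any prescribed rank.
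\end{abstract}

\maketitle


\section{Introduction}

\subsection{} \label{sec1.01}
Let $\bofh$ be the algebra of bounded operators on a separable complex Hilbert space $\hilb$; when $\hilb = \bbC^n$, this is the matrix algebra $\bbM_n(\bbC)$. All projections below are orthogonal. A projection $P$ splits an operator $D \in \bofh$ into four blocks,
\[
D = \begin{bmatrix} D_1 & D_2 \\ D_3 & D_4 \end{bmatrix}
\quad \text{on} \quad \hilb = \ran P \oplus \ran (I-P).
\]
The blocks
\[
D_2 = PD|_{\ran (I-P)} \qquad \text{and} \qquad D_3 = (I-P)D|_{\ran P}
\]
are the \textbf{off-diagonal corners} of $D$ relative to $P$. Replacing $P$ by $I-P$ interchanges them.

Livshits, MacDonald, Marcoux and Radjavi determined the matrices whose two corners always have the same rank. We quote their result as background only.

\begin{thm} \label{thm1.02} \cite[Theorem~3.15]{LMMR}
Let $n \ge 4$ and $D \in \bbM_n(\bbC)$. Then $\rank D_2 = \rank D_3$ for every projection $P$ if and only if $D$ is normal and its spectrum is contained in a line or a circle.
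\end{thm}

\subsection{} \label{sec1.03}
For other normal matrices the two ranks can be far apart. The main theorem of Marcoux, Radjavi and Zhang \cite[Theorem~2.5]{MRZ} says that every pair of ranks between $1$ and $\lfloor n/2 \rfloor$ occurs for some normal $n \times n$ matrix. Their proof, the only one known to us, first treats the pair $(1,m)$ in dimension $2m$. For $m \ge 3$, a lemma reduces this case to finding a positive definite matrix for which two Schur products have prescribed ranks. A Cauchy-type matrix with a large parameter is then shown to work, by one norm estimate for positivity and another for invertibility. The case $m = 2$ is taken from \cite{LMMR}, and the remaining pairs are obtained from direct sums.

In Theorem~\ref{thm2.02} we prove the full statement by writing down $D$ and $P$ and computing four inner products. No estimate or auxiliary result is needed, and all pairs of ranks are treated together. The example is real, with $D$ an integer matrix and $P$ a rational one. In Section~\ref{sec3} we use the same calculation to recover the infinite-dimensional existence results \cite[Theorems~3.2 and~3.5, Corollary~3.6]{MRZ}.

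\subsection{} \label{sec1.04}
The construction owes two ideas to \cite{MRZ}. One is to take for $D$ a direct sum of two normal operators and for $\ran P$ a graph, as in \cite[Lemma~2.2]{MRZ}. The other is to use the graph of a diagonal operator whose entries are powers of $2$. This is done in the infinite-dimensional example of \cite[Theorem~3.5]{MRZ}, where the summands are $U + 2U^*$ and its adjoint, $U$ being the bilateral shift. We take the summands to be multiples of shifts, which turns both corners into weighted shifts, and we close the shifts up into cycles with one change of sign. The bilateral version of our example is a modification of a classical object, the Hardy space of an annulus \cite{Sar}; see \ref{sec3.04}.

Earlier, Bhatia and Choi \cite{BC} studied the norms of the corners. Their $4 \times 4$ and $6 \times 6$ examples have corners of ranks $1, 2$ and $1, 3$ respectively, and in those examples too each corner has at most one non-zero entry in every row and column.


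\section{The finite-dimensional setting} \label{sec2}

\subsection{} \label{sec2.01}
There are two evident restrictions on the corners of a normal matrix $D \in \bbM_n(\bbC)$. First, their ranks are at most $\min (\rank P, \rank (I-P)) \le \lfloor n/2 \rfloor$. Second, normality gives $D_1^* D_1 + D_3^* D_3 = D_1 D_1^* + D_2 D_2^*$, so that $\tr D_3^* D_3 = \tr D_2 D_2^*$, and one corner is zero exactly when the other is. The theorem of \cite{MRZ} says that there is no further restriction on the ranks.

\begin{thm} \label{thm2.02}
Let $n \ge 2$ and $1 \le j, k \le \lfloor n/2 \rfloor$ be integers. There are a normal matrix $D \in \bbM_n(\bbC)$ and a projection $P \in \bbM_n(\bbC)$ such that
\[
\rank D_2 = k \qquad \text{and} \qquad \rank D_3 = j.
\]
\end{thm}

\begin{pf}
Since $P$ may be replaced by $I-P$, we may assume that $j \le k$. Label $2k$ of the standard basis vectors of $\bbC^n$ as $e_1, \ldots, e_k, f_1, \ldots, f_k$. Define $D$ by
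\[
De_t = e_{t+1}, \quad Df_t = 2f_{t+1} \quad (1 \le t < k), \qquad De_k = e_1, \quad Df_k = -2f_1,
\]
and let $D$ vanish on the other $n - 2k$ basis vectors. Then $D$ is the direct sum of a unitary, twice a unitary, and zero, so it is normal.

For $1 \le t \le k$, put
\[
s_t = 2^{\max(t,j)}, \qquad u_t = e_t + s_t f_t, \qquad v_t = s_t e_t - f_t.
\]
The vectors $u_t, v_t$ form an orthogonal basis of the plane $\spn \{e_t, f_t\}$. Let $P$ be the projection onto $\spn \{u_1, \ldots, u_k\}$. Then $\ran (I-P)$ is spanned by $v_1, \ldots, v_k$ and the $n-2k$ basis vectors on which $D$ vanishes.

Reading subscripts modulo $k$, we see that $D$ maps each of these planes into the next, and therefore
\begin{equation} \label{eq1}
D_3 u_t = \frac{\langle Du_t, v_{t+1} \rangle}{\| v_{t+1} \|^2} \, v_{t+1},
\qquad
D_2 v_t = \frac{\langle Dv_t, u_{t+1} \rangle}{\| u_{t+1} \|^2} \, u_{t+1}.
\end{equation}
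So the rank of each corner is the number of indices $t$ for which its numerator in \eqref{eq1} is non-zero. For $t < k$ the numerators are
\begin{equation} \label{eq2}
\langle Du_t, v_{t+1} \rangle = s_{t+1} - 2s_t,
\qquad
\langle Dv_t, u_{t+1} \rangle = s_t - 2s_{t+1},
\end{equation}
and for $t = k$ they are
\begin{equation} \label{eq3}
\langle Du_k, v_1 \rangle = s_1 + 2s_k,
\qquad
\langle Dv_k, u_1 \rangle = s_k + 2s_1.
\end{equation}
Both numbers in \eqref{eq3} are positive. In \eqref{eq2} we have $s_{t+1} = s_t$ if $t < j$, and $s_{t+1} = 2s_t$ if $t \ge j$. Thus the first number is non-zero exactly when $t < j$, and the second is always negative. Hence $\rank D_3 = (j-1) + 1 = j$ and $\rank D_2 = (k-1) + 1 = k$.
\end{pf}

\subsection{} \label{sec2.03}
For example, if $n = 6$, $j = 1$ and $k = 3$, then $(s_1, s_2, s_3) = (2,4,8)$ and
\[
\big[ \langle Du_t, v_r \rangle \big]_{r,t} =
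\begin{bmatrix} 0 & 0 & 18 \\ 0 & 0 & 0 \\ 0 & 0 & 0 \end{bmatrix},
\qquad
\big[ \langle Dv_t, u_r \rangle \big]_{r,t} =
\begin{bmatrix} 0 & 0 & 12 \\ -6 & 0 & 0 \\ 0 & -12 & 0 \end{bmatrix}.
\]
Up to a scaling of the rows, these are the matrices of $D_3$ and $D_2$.

The minus sign in $Df_k = -2f_1$ is what makes the numbers in \eqref{eq3} positive. Without it, the second of them would be $s_k - 2s_1$, which vanishes when $k = j+1$.


\section{The infinite-dimensional case} \label{sec3}

\subsection{} \label{sec3.01}
Now let $\hilb$ be infinite-dimensional, and call an operator a \textbf{quasiaffinity} if it is injective and has dense range. The shifts no longer have to be closed up into cycles, so the terms \eqref{eq3} disappear and one corner can be zero. The following proposition contains Theorem~3.5 and Corollary~3.6 of \cite{MRZ}.

\begin{prop} \label{prop3.02}
There is a normal operator $D \in \bofh$ with the following property: for each $0 \le j \le \infty$, there is a projection $P$ of infinite rank and nullity such that $\rank D_3 = j$ and $D_2$ is a quasiaffinity.
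\end{prop}

\begin{pf}
Take an orthonormal basis $\{ e_t, f_t : t \in \bbZ \}$ of $\hilb$, and set $De_t = e_{t+1}$ and $Df_t = 2f_{t+1}$. This operator is the direct sum of a unitary and twice a unitary, so it is normal. Define positive numbers $s_t$, $t \in \bbZ$, by $s_0 = 1$ and
\[
s_{t+1} = \begin{cases} s_t & \text{if } 0 \le t < j, \\ 2s_t & \text{otherwise.} \end{cases}
\]
The vectors $u_t = e_t + s_t f_t$ and $v_t = s_t e_t - f_t$ form an orthogonal basis of $\hilb$. Let $P$ be the projection onto the closed span of the $u_t$.

Formulas \eqref{eq1} and \eqref{eq2} now hold for every $t \in \bbZ$. The number $s_{t+1} - 2s_t$ is non-zero exactly when $0 \le t < j$, so $\rank D_3 = j$. The number $s_t - 2s_{t+1}$ is always negative, so $D_2$ carries the orthogonal basis $(v_t)_t$ of $\ran (I-P)$ to an orthogonal basis of $\ran P$. Hence $D_2$ is injective and has dense range.
\end{pf}

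This gives in turn \cite[Theorem~3.2]{MRZ}.

\begin{thm} \label{thm3.03}
Given $0 \le j, k \le \infty$, there are a normal operator $D \in \bofh$ and a projection $P \in \bofh$ such that $\rank D_2 = k$ and $\rank D_3 = j$.
\end{thm}

\begin{pf}
As before, assume that $j \le k$. If $k = \infty$, apply Proposition~\ref{prop3.02}. If $k = 0$, take $D = 0$. If $1 \le j \le k < \infty$, apply Theorem~\ref{thm2.02} with $n = 2k$, and add an infinite-dimensional zero summand to both $D$ and $P$.

For $j = 0 < k < \infty$ we use the same example as \cite{MRZ}. Let $We_t = e_{t+1}$ be the bilateral shift on $\ell^2(\bbZ)$, and let $Q$ project onto the closed span of $\{ e_t : t \ge 0 \}$. Then $(I-Q)WQ = 0$, while the range of $QW(I-Q)$ is $\bbC e_0$. Take for $D$ and $P$ the direct sums of $k$ copies of $W$ and of $Q$.
\end{pf}

\subsection{} \label{sec3.04}
For $j = 0$, the example of Proposition~\ref{prop3.02} has a familiar description. Identify $\hilb$ with $L^2$ of the boundary of the annulus $1 < |z| < 2$, giving each circle normalised arc length. Let $e_t$ be the function equal to $z^t$ on the inner circle and to $0$ on the outer one, and let $f_t$ equal $(z/2)^t$ on the outer circle and $0$ on the inner one. Then $D$ is multiplication by $z$, and $u_t = e_t + 2^t f_t$ is the function $z^t$. Thus $\ran P$ is the Hardy space of the annulus \cite{Sar}, which is invariant under $z$ but not under $\bar z$. The matrix of Theorem~\ref{thm2.02} is a discrete analogue, with $k$ equally spaced eigenvalues on each of the two circles.


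\begin{thebibliography}{9}

\bibitem{BC}
R.~Bhatia and M.-D.~Choi, \emph{Corners of normal matrices}, Proc. Indian Acad. Sci. (Math. Sci.) \textbf{116} (2006), 393--399.

\bibitem{LMMR}
L.~Livshits, G.~MacDonald, L.W.~Marcoux and H.~Radjavi, \emph{Hilbert space operators with compatible off-diagonal corners}, J. Funct. Anal. \textbf{275} (2018), 892--925; arXiv:1709.01840.

\bibitem{MRZ}
L.W.~Marcoux, H.~Radjavi and Y.H.~Zhang, \emph{Normal operators with highly incompatible off-diagonal corners}, Studia Math. \textbf{256} (2021), doi:10.4064/sm190819-13-2; arXiv:1908.07024. Statement numbers refer to the arXiv version.

\bibitem{Sar}
D.~Sarason, \emph{The $H^p$ spaces of an annulus}, Mem. Amer. Math. Soc. \textbf{56} (1965).

\end{thebibliography}

\end{document}
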